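\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hom}{\mathrm{Hom}}
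\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\disc}{\mathrm{disc}}

\numberwithin{equation}{section}

\begin{document}
\title[Volumes and rational points of K3 surfaces]{Volumes and rational
points of derived equivalent K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the existence of a rational point is a derived invariant of
K3 surfaces over $\C((t))$, which answers a question of Hassett and
Tschinkel over this field. More precisely, the motivic zeta functions of
derived equivalent K3 surfaces have the same Hodge--Deligne realization.
We deduce this from the derived invariance of the $p$-adic volume of K3
surfaces with logarithmic good reduction.
\\ MSC2020: 14J28, 14F08, 14G05, 14G20
\end{abstract}
\maketitle

\section{Introduction}
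Let $K$ be a field, and let $X$ and $Y$ be K3 surfaces over $K$ whose
bounded derived categories of coherent sheaves are equivalent. In
\cite{HT1}, Hassett and Tschinkel asked whether $Y$ must have a rational
point if $X$ has one. The answer is positive when $K$ is finite, because
$X$ and $Y$ then have the same zeta function, by work of Lieblich--Olsson
and Huybrechts \cite{LO}\cite[Ch.\,16]{Huy}. Hassett and Tschinkel gave a
positive answer over $\mathbb{R}$, and they showed that $X$ and $Y$ have
the same index. The analogous question has a negative answer for twisted
K3 surfaces \cite{ADPZ}, for torsors under abelian varieties and for
hyperk\"ahler fourfolds \cite{AAFH}.

Over non-archimedean fields, the results that we know of restrict the way
in which the surfaces degenerate. Over $p$-adic fields with $p\geq 7$, the
case of regular models whose special fibers have only rational double
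points is treated in \cite{HT1}. Over $\C((t))$, both surfaces have a
rational point if the trace of the monodromy on the total cohomology is
non-zero \cite{HT1}, and the isotrivial case is the subject of \cite{HT2}.

In this paper, we answer the question for all K3 surfaces over $\C((t))$
(Theorem \ref{thm-laurent}). What we compare is the {\em volume} of the
set of rational points. A derived equivalence identifies the volume forms
on $X$ and $Y$. When $K$ is a $p$-adic field and both surfaces have
logarithmic good reduction, we prove that
$$\int_{X(K)}|\omega_X|=\int_{Y(K)}|\omega_Y|$$
(Theorem \ref{thm-volume}). The hypothesis holds, for instance, if the
surfaces have strict normal crossings models whose multiplicities are
prime to $p$. By specialization, it follows that over $\C((t))$ the
motivic zeta functions of $X$ and $Y$ have the same Hodge--Deligne
realization, without any condition on the reduction. (For semi-stable K3
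surfaces, the motivic integral was computed by Stewart and Vologodsky
\cite{SV}.) It also follows that, in any algebraic family of derived
equivalent pairs, the question has a positive answer over all $p$-adic
fields of sufficiently large residue characteristic (Theorem
\ref{thm-family}). We do not settle the case of $p$-adic surfaces without
logarithmic good reduction; see Question \ref{qu-wild}.

The proof passes through the Hilbert schemes of points $X^{[n]}$ and
$Y^{[n]}$. These need not be birational \cite{MMY}. However, we show in
Section \ref{sec-curves} that a well-chosen equivalence transforms general
line bundles on curves in $X$ into line bundles on curves in $Y$. In
Section \ref{sec-hilb}, we deduce that $X^{[n]}$ and $Y^{[n]}$ have the
same volume for infinitely many $n$, over every $p$-adic field and
whatever the reduction (Theorem \ref{thm-hilb}). Here we use the idea of
Groechenig, Wyss and Ziegler \cite{GWZ} to integrate the invariant of a
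Brauer class along an abelian fibration, in the form in which Carocci,
Orecchia and Wyss applied it to one-dimensional sheaves on surfaces
\cite{COW}.

It remains to recover the volume of $X$ from that of $X^{[n]}$. The latter
mixes the volumes of $X$ over all extensions of degree at most $n$, and
the rational points need not give the main contribution. In Section
\ref{sec-basechange}, we separate these contributions by working over all
finite extensions of $K$ simultaneously. Section \ref{sec-laurent}
contains the passage to residue characteristic zero.

\section{Preliminaries and notation}
All base fields have characteristic zero. The Mukai vector of a complex
$F$ on a K3 surface is $v(F)=(r,c_1(F),\chi(F)-r)$, where $r$ is the rank
of $F$. The Mukai pairing is given by
$$\langle (r,\ell,s),(r',\ell',s')\rangle=\ell\cdot\ell'-rs'-r's,$$
so that $\chi(F,F')=-\langle v(F),v(F')\rangle$.

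Two K3 surfaces $X$ and $Y$ over a field $K$ are {\em derived equivalent}
if there is a $K$-linear exact equivalence $D^b(X)\to D^b(Y)$. Such an
equivalence is a Fourier--Mukai transform, with a kernel $\cK$ in
$D^b(X\times Y)$ \cite{Orlov}. In Hodge cohomology, the kernel defines an
isomorphism
\begin{equation}\label{eq-forms}
H^0(Y,\Omega^2_Y)\to H^0(X,\Omega^2_X):\omega\mapsto
\pr_{X*}(\ch(\cK)\cup \pr_Y^*\omega).
\end{equation}

\begin{definition}
Non-zero two-forms $\omega_X$ on $X$ and $\omega_Y$ on $Y$ are called
{\em compatible} if \eqref{eq-forms} maps $\omega_Y$ to $\omega_X$, for
some equivalence.\end{definition}

The Hodge isometries of the transcendental lattice of a complex projective
K3 surface form a finite group \cite[Ch.\,3]{Huy}. Thus another choice of
equivalence multiplies \eqref{eq-forms} by a root of unity. This has no
effect on any of the volumes below.

In Sections \ref{sec-curves}--\ref{sec-basechange}, $K$ is a finite
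extension of $\Q_p$. We fix an algebraic closure $\overline K$, and all
finite extensions of $K$ are taken inside $\overline K$. For such an
extension $L$, we denote by $\cO_L$ its valuation ring, by $k_L$ its
residue field, by $q_L$ the cardinality of $k_L$, by $e(L)$ the
ramification index of $L$ over $K$, and by $L_f$ the unramified extension
of $L$ of degree $f$. A uniformizer has absolute value $q_L^{-1}$ for
$|\cdot|_L$, and $\cO_L$ has Haar measure one. If $V$ is a smooth proper
$K$-variety, endowed with a nowhere vanishing form $\omega$ of maximal
degree, we put
$$\vol(V,L)=\int_{V(L)}|\omega|_L.$$
This number is positive if and only if $V(L)$ is non-empty. Subvarieties
of smaller dimension have measure zero.

We say that a finite extension $L'/L$ has {\em type} $(m,f)$ if it has
ramification index $m$ and residue degree $f$. We define its {\em mass} by
$$\kappa(L'/L)=\frac{|\disc(L'/L)|_L}{[L':L]}.$$
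Serre's mass formula \cite{Serre}, applied to $L_f$, says that
\begin{equation}\label{eq-serre}
\sum_{L'/L\ \text{of type}\ (m,f)}\kappa(L'/L)=\frac1f\,q_L^{-f(m-1)}.
\end{equation}
More precisely, Serre shows that the share of an $L_f$-isomorphism class
in this sum is the probability that a Haar-random Eisenstein polynomial of
degree $m$ over $L_f$ defines a field in that class.

\section{Line bundles on curves in a K3 surface}\label{sec-curves}
\subsection{The two-form of a family of sheaves}\label{subsec-form}
Let $S$ be a K3 surface over $K$ with a non-zero two-form $\omega$. For
every smooth variety $Z$ and every perfect complex $\cF$ on $Z\times S$,
we put
$$\sigma(\cF)=\pr_{Z*}(\ch_2(\cF)\cup\pr_S^*\omega)\in
H^0(Z,\Omega_Z^2).$$
This form is additive in $\cF$ and commutes with base change in $Z$. It
does not change if we twist $\cF$ by a line bundle on $Z$. It coincides
with Mumford's induced differential \cite{Mumford}: if $\ch_2(\cF)$ is
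represented by a cycle $\sum n_i\Gamma_i$, then on a dense open subset of
$Z$ we have
\begin{equation}\label{eq-trace}
\sigma(\cF)=\sum n_i\Tr_{\Gamma_i/Z}(\pr_S^*\omega|_{\Gamma_i}),
\end{equation}
where we sum over the $\Gamma_i$ that dominate $Z$. In particular, a line
bundle on the graph of a morphism $x:Z\to S$ gives the form $x^*\omega$.

Let $\Phi:D^b(X)\to D^b(Y)$ be an equivalence for which \eqref{eq-forms}
maps $\omega_Y$ to $\omega_X$. Then, for every family $\cF$ on
$Z\times X$,
\begin{equation}\label{eq-grr}
\sigma(\Phi(\cF))=\sigma(\cF).
\end{equation}
This follows from the Grothendieck--Riemann--Roch theorem and the
projection formula, because $\mathrm{td}(X)\cup\omega_X=\omega_X$.

Let $B$ be a base point free line bundle on $S$ with $B^2=2g-2>0$. The
linear system $|B|$ has dimension $g$, and its general member is a smooth
connected curve of genus $g$. We denote by $U\subset|B|$ the locus of
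smooth curves, by $\cC\to U$ the universal curve, and we put
$$\cP^d(S,B)=\Pic^d_{\cC/U}.$$
This is a smooth geometrically irreducible variety of dimension $2g$.

We denote by $\Spl(S,B)$ the algebraic space of simple sheaves on $S$ that
are pure of dimension one and have first Chern class $B$ \cite{AK}. It is
smooth of dimension $2g$ \cite{Mukai84}. The forms $\sigma(\cF)$ of the
\'etale-local universal families glue to a two-form $\sigma$ on
$\Spl(S,B)$. Up to a non-zero constant, this is Mukai's symplectic form
\cite[Ch.\,10]{HL}. The Fitting support defines a morphism
$\Spl(S,B)\to|B|$, and the inverse image of $U$ is the disjoint union of
the varieties $\cP^d(S,B)$.

\begin{lemma}\label{lemm-dense}
The form $\sigma$ vanishes on every smooth variety that maps to a fiber of
$\Spl(S,B)\to|B|$. The union of the $\cP^d(S,B)$ is dense in $\Spl(S,B)$.
\end{lemma}
\begin{proof}
If $\cF$ is supported on $Z\times C$ for a curve $C$ in $S$, then
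$\ch_2(\cF)$ is represented by a cycle on $Z\times C$. Thus
$\sigma(\cF)=0$, by \eqref{eq-trace}. Since $\sigma$ is non-degenerate,
the fibers of $\Spl(S,B)\to |B|$ have dimension at most $g$. It follows
that every irreducible component of $\Spl(S,B)$ dominates $|B|$.
\end{proof}

\subsection{The choice of an equivalence}
From now on, $X$ and $Y$ are derived equivalent K3 surfaces over $K$, with
compatible forms $\omega_X$ and $\omega_Y$. Over $\C$, the following lemma
is due to Mukai and Orlov; for other fields, see \cite{LO} and \cite{HT1}.
We include the descent argument, since we cannot assume that there are
rational points.

\begin{lemma}\label{lemm-moduli}
There exist an ample line bundle $H$ on $X$ and a $Y$-flat coherent sheaf
$\cE$ on $X\times Y$ such that $\cE$ is the kernel of an equivalence, and
such that $\cE_y$ is torsion free and slope semi-stable with respect to
$H$ for every $y\in Y(\overline K)$.
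\end{lemma}
\begin{proof}
Let $\Psi:D^b(Y)\to D^b(X)$ be an equivalence. The vector
$v=v(\Psi(\cO_y))=(r,\ell,s)$ is isotropic and Galois invariant. We put
$G=\Psi(\cO_Y)$ and $D=\det G$. Since $\langle v(G),v\rangle=-1$, the
integers $r$, $s$ and $\ell\cdot D$ have no common factor.

We may compose $\Psi$ with shifts, with twists by line bundles on $X$, and
with the spherical twist in $\cO_X$, which sends $v$ to $(-s,\ell,-r)$. If
$r=s=0$, then twisting by $D$ makes $s$ non-zero. Hence we can arrange
that $r>0$. Twisting by $D^a$ changes $s$ into $s+a(\ell\cdot D)$ modulo
$r$, so that we can arrange that $\gcd(r,s)=1$. After a twist by the
$r$-th power of a sufficiently ample line bundle, the class $\ell$ is
moreover ample. We take for $H$ a line bundle on $X$ whose class is a
positive multiple of $\ell$.

As $\gcd(r,s)=1$, every Gieseker semi-stable sheaf with Mukai vector $v$
is stable. The moduli space $M$ of these sheaves is defined over $K$. Over
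$\overline K$, it is a K3 surface, and its universal sheaf induces an
equivalence; see \cite{Mukai87} and \cite[\S3]{Orlov}. A universal sheaf
exists over $K$, because the complex $G$ is defined over $K$ and has Euler
pairing one with $v$ \cite[\S4.6]{HL}. We obtain an equivalence
$D^b(M)\to D^b(Y)$ over $K$ that preserves the vector $(0,0,1)$. It
suffices to show that $M\cong Y$.

We identify $\overline K$ with $\C$. The equivalence induces a Hodge
isometry between the second cohomology groups of $M$ and $Y$, and its
\'etale realization is Galois equivariant. Up to sign, the isometry
preserves the positive cones. There is then a unique element of the Weyl
group of $Y_{\overline K}$ whose composition with the isometry preserves
the ample cones. By uniqueness, this composition is again Galois
equivariant. By the Torelli theorem, it is induced by an isomorphism over
$\overline K$. This isomorphism descends to $K$, because automorphisms of
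a K3 surface act faithfully on the second cohomology group.
\end{proof}

\subsection{Transforms of line bundles on curves}
We fix $H$ and $\cE$ as in Lemma \ref{lemm-moduli}, and we write
$v(\cE_y)=(r,\ell,s)$. We will use the equivalence
$$D^b(X)\to D^b(Y):F\mapsto \widehat F=
R\pr_{Y*}R\mathcal{H}om(\cE,\pr_X^*F)[1].$$
After multiplying $\omega_Y$ by a root of unity, we may assume that
$\omega_X$ and $\omega_Y$ correspond to each other under this equivalence.

\begin{lemma}\label{lemm-wit}
Let $F$ be a non-zero pure one-dimensional sheaf on $X_{\overline K}$, and
let $y$ be a point of $Y(\overline K)$ such that $R\Hom(\cE_y,F)=0$. Then
$\widehat F$ is a pure one-dimensional sheaf whose support does not
contain $y$.
\end{lemma}
\begin{proof}
For every point $z$ of $Y(\overline K)$, the space
$\mathrm{Ext}^2(\cE_z,F)$ is dual to $\Hom(F,\cE_z)=0$. Thus, locally on
$Y$, the object $\widehat F$ is represented by a morphism of vector
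bundles placed in degrees $-1$ and $0$. The object vanishes around $y$.
Hence the morphism is generically an isomorphism, and therefore injective.
Its cokernel is a torsion sheaf of projective dimension at most one.
\end{proof}

\begin{prop}\label{prop-birat}
There exist base point free line bundles $B$ on $X$ and $\widehat B$ on
$Y$, with $B^2=\widehat B^2>0$, that have the following property. For
every integer $h>0$, there are integers $d$ and $\widehat d$ such that
$F\mapsto\widehat F$ defines a birational map over $K$
$$\cP^d(X,B^h)\dashrightarrow \cP^{\widehat d}(Y,\widehat B^h).$$
This map preserves the forms $\sigma$.
\end{prop}
\begin{proof}
The vector $w=(0,rH,\ell\cdot H)$ is orthogonal to $(r,\ell,s)$, so that
its transform $\widehat w$ has rank zero. It is Galois invariant.
Replacing $w$ by a multiple, we can write $w=(0,B,b)$ and
$\widehat w=(0,\widehat B,\widehat b)$, where $B$ and $\widehat B$ are
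line bundles defined over $K$. We have $\widehat B^2=B^2>0$.

Let $y$ be a point of $Y(\overline K)$. We claim that, for every
sufficiently divisible $h>0$, there is a simple pure sheaf $F$ on
$X_{\overline K}$ such that
\begin{equation}\label{eq-orth}
v(F)=hw\quad\text{and}\quad R\Hom(\cE_y,F)=0.
\end{equation}
By the restriction theorem of Mehta and Ramanathan \cite[\S7.2]{HL}, we
can find a smooth curve $C$ in some linear system $|B^j|$ such that
$\cE_y$ is locally free along $C$ and $\cE_y|_C$ is semi-stable. By
Faltings' characterization of semi-stability \cite[\S I]{Faltings}, there
is a vector bundle $F_0$ on $C$, of some rank $\rho>0$, such that
$R\Hom_C(\cE_y|_C,F_0)=0$. The curve $C$ has genus at least two. Thus, for
every $i>0$, a general deformation $F$ of $F_0^{\oplus i}$ on $C$ is
stable, and it has the same vanishing property. As a sheaf on
$X_{\overline K}$, it is simple and has first Chern class $ij\rho B$.
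Since $r>0$, the equation $\chi(\cE_y,F)=0$ forces $v(F)=ij\rho\,w$. This
proves the claim.

By Lemma \ref{lemm-wit}, the Fitting support of $\widehat F$ is a member
of $|\widehat B^h|$ that avoids $y$. As $y$ was arbitrary, some power of
$\widehat B$ is base point free. Replacing $w$ by a multiple once more, we
may assume that $B$ and $\widehat B$ are base point free and that, for one
fixed point $y$, the conditions \eqref{eq-orth} can be satisfied for every
$h>0$.

Let $\mathcal V$ be the open subspace of $\Spl(X,B^h)$ consisting of the
sheaves that satisfy \eqref{eq-orth} for some $y$. It is non-empty and
defined over $K$. By Lemma \ref{lemm-wit}, the transform defines a
morphism $\mathcal V\to\Spl(Y,\widehat B^h)$. As it comes from an
equivalence, this morphism of smooth spaces is injective on geometric
points and bijective on tangent spaces. Thus it is an open immersion. We
apply Lemma \ref{lemm-dense} to $X$ and to $Y$, and we find a dense open
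subspace of $\mathcal V$ on which both $F$ and $\widehat F$ are line
bundles on smooth curves. Their degrees are determined by $hw$ and
$h\widehat w$. This gives the birational map, and it preserves $\sigma$ by
\eqref{eq-grr}.
\end{proof}

\section{Volumes of Hilbert schemes}\label{sec-hilb}
Let $S$ and $\omega$ be as in Section \ref{subsec-form}. The Hilbert
scheme $S^{[n]}$ carries a symplectic form $\sigma_n$ whose pullback to
the variety of ordered $n$-tuples of distinct points is
$\sum_i\pr_i^*\omega$. We define $\vol(S^{[n]},L)$ by means of the form
$\sigma_n^n/n!$.

\subsection{Integration along Picard varieties}
Let $L$ be a finite extension of $K$. A point $z$ of $\Spl(S,B)(L)$ is a
simple sheaf on $S_{\overline K}$ that is isomorphic to all of its
conjugates over $L$. A choice of such isomorphisms defines a $2$-cocycle,
and we denote its class by $\alpha(z)\in\Br(L)=\Q/\Z$. It is the
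obstruction to descending the sheaf to $L$, and it is locally constant in
$z$. It is killed by the Euler characteristic of the sheaf, as one sees by
taking the determinant of the cohomology. For a smooth curve $C\in U(L)$,
the restriction of $\alpha$ to $\Pic_{C/L}(L)$ is the usual homomorphism
$\Pic_{C/L}(L)\to\Br(L)$.

The next proposition is a variant of the degree independence results in
\cite{GWZ} and \cite{COW}.

\begin{prop}\label{prop-indep}
Let $B$ be a base point free line bundle on $S$ with $B^2=2g-2>0$, and
assume that $g$ is odd. Then, for every integer $d$,
$$\int_{\cP^d(S,B)(L)}\exp(2\pi i\,\alpha(z))\,|\sigma^g/g!|_L
=\vol(S^{[g]},L).$$
\end{prop}
\begin{proof}
We write $\cP^d$ for $\cP^d(S,B)$. There is a smooth projective variety
$Z$, generically finite over a given smooth compactification of $\cP^d$,
such that a universal sheaf exists over a dense open subset of $Z$.
Extending it to a coherent sheaf on $Z\times S$, we see that the pullback
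of $\sigma$ is regular on $Z$. Hence $\sigma$ is regular on the
compactification, and the integral converges absolutely.

We first prove that the integral does not depend on $d$. Let $C$ be a
point of $U(L)$, with Jacobian $J$, and choose a volume form on a
neighbourhood of $C$ in $U$. Dividing $\sigma^g/g!$ by this form, we get a
form of maximal degree on the torsor $\Pic^d_{C/L}$, and thus an invariant
form $\eta_d$ on $J$. Let $x$ be an \'etale-local section of $\cC\to U$.
By additivity, the translation
$$\cP^d\to\cP^{d+1}:F\mapsto F(x)$$
pulls back $\sigma$ to $\sigma+\beta$, where $\beta$ is the pullback of
the two-form $x^*\omega$ on the base. The form $\sigma$ vanishes on the
fibers and the base has dimension $g$, so that
$(\sigma+\beta)^g=\sigma^g$. It follows that $\eta=\eta_d$ is independent
of $d$.

If $C$ has a divisor of degree one over $L$, then $\alpha$ vanishes on
$\Pic_{C/L}(L)$ and all the torsors $\Pic^d_{C/L}$ are trivial. The
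integral along the fiber over $C$ then equals $\int_{J(L)}|\eta|_L$, for
every $d$.

Assume that $C$ has no divisor of degree one. We claim that $\alpha$ is
non-zero on $J(L)$. By a theorem of Lichtenbaum \cite{Licht}, the
restriction of $\alpha$ to $J(L)$ is, up to sign, the Tate pairing with
the class of $\Pic^1_{C/L}$ in $H^1(L,J)$. If it were zero, then
$\Pic^1_{C/L}$ would have an $L$-point, by Tate duality, and so would
$\Pic^g_{C/L}$. A line bundle of degree $g$ has Euler characteristic one,
so that $\alpha$ vanishes on $\Pic^g_{C/L}(L)$. Thus $C$ would have a
divisor of degree $g$. This is impossible, because $g$ is prime to the
degree $2g-2$ of a canonical divisor. The claim implies that the integral
along the fiber over $C$ is zero for every $d$: either the fiber has no
$L$-points, or we are integrating a translate of a non-trivial character
of the compact group $J(L)$.

By Fubini's theorem, we may now assume that $d=g$, in which case
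$\alpha=0$. We use the classical birational maps
$$\cP^g\longleftarrow \mathrm{Sym}^g(\cC/U)\longrightarrow S^{[g]}.$$
The first one is birational by Jacobi inversion. The second one is
birational because $B|_C$ is the canonical bundle of $C$, so that $C$ is
the only member of $|B|$ through $g$ general points of $C$. On the
$g$-fold fibered power of $\cC$, the family of sheaves
$\cO_C(x_1+\cdots+x_g)$ is a successive extension of the family $\cO_C$
and of line bundles on the graphs of the $x_i$. The family $\cO_C$ comes
from the projective space $|B|$, and therefore its two-form is zero. Thus
$\sigma$ pulls back to $\sum_ix_i^*\omega$, and so does $\sigma_g$. The
proposition follows.
\end{proof}

\begin{theorem}\label{thm-hilb}
Let $X$ and $Y$ be derived equivalent K3 surfaces over $K$, with
compatible forms. There exists an integer $\Delta>0$ such that
$$\vol(X^{[n]},L)=\vol(Y^{[n]},L)$$
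for every finite extension $L$ of $K$ and every $n$ of the form
$1+\Delta h^2$ with $h\in\Z_{>0}$.
\end{theorem}
\begin{proof}
We take $B$ and $\widehat B$ as in Proposition \ref{prop-birat}, and we
put $\Delta=2(B\cdot B)$. The curves in $|B^{2h}|$ and $|\widehat B^{2h}|$
have odd genus $n=1+\Delta h^2$. The birational map of Proposition
\ref{prop-birat} preserves $\sigma$. It also preserves $\alpha$, because
it is induced by a linear equivalence defined over $K$. Hence it
identifies the integrals in Proposition \ref{prop-indep}.
\end{proof}

\subsection{A mass formula}
The following formula is of a well-known type. See \cite{WY} for the
relation between mass formulas and Hilbert schemes of points, and
\cite{Pagano} for a motivic counterpart.

\begin{prop}\label{prop-mass}
For every finite extension $L$ of $K$, we have an equality of formal power
series
$$\sum_{n\geq0}\vol(S^{[n]},L)\,T^n=
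\exp\Big(\sum_{L'/L}\kappa(L'/L)\,\vol(S,L')\,T^{[L':L]}\Big),$$
where $L'$ runs through the finite extensions of $L$ in $\overline K$.
\end{prop}
\begin{proof}
The non-reduced subschemes form a set of measure zero. Let $A$ be an
\'etale $L$-algebra of degree $n$. The closed immersions form a subset of
full measure in $S(A)$. Taking images, we get an \'etale map from this
subset onto the set of subschemes of $S_L$ isomorphic to $\Spec A$. Its
fibers have $|\Aut(A/L)|$ elements, and it pulls back $\sigma_n$ to
$\Tr_{A/L}(\omega)$.

Write $\omega=\phi\,dx\wedge dy$ in local coordinates, and expand $x$ and
$y$ in a basis $(\epsilon_i)$ of the maximal order of $A$. Then
$$\Tr_{A/L}(\omega)=\sum_{i,j}\Tr_{A/L}(\phi\epsilon_i\epsilon_j)\,
dx_i\wedge dy_j.$$
The Pfaffian of this form is $\pm\disc(A/L)N_{A/L}(\phi)$. Thus, if $A$ is
the product of the fields $L'_1,\ldots,L'_t$, its contribution to
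$\vol(S^{[n]},L)$ equals
$$\frac{1}{|\Aut(A/L)|}\prod_{i=1}^t|\disc(L'_i/L)|_L\,\vol(S,L'_i).$$
A field $L'$ has $[L':L]/|\Aut(L'/L)|$ conjugates in $\overline K$.
Summing over the isomorphism classes of algebras $A$, we obtain the
formula.
\end{proof}

\section{Volumes and base change}\label{sec-basechange}
\subsection{Logarithmic good reduction}\label{subsec-log}
We keep $S$ and $\omega$, and we fix a uniformizer $\pi$ of $K$. An
{\em snc-model} of $S$ is a regular proper flat $\cO_K$-scheme
$\mathcal S$ with generic fiber $S$ whose special fiber
$\sum_{i\in I}N_iE_i$ has strict normal crossings. We denote by $\mu_i$
the order of $\omega$ along $E_i$, as a rational section of the line
bundle
\begin{equation}\label{eq-logcan}
\omega_{\mathcal S/\cO_K}\Big(\sum_{i\in I}(1-N_i)E_i\Big).
\end{equation}

For a non-empty subset $J$ of $I$, we denote by $E_J^o$ the set of points
that lie on $E_i$ precisely for $i\in J$. We only consider the sets $J$
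such that $E_J^o$ is non-empty. Let $U_J$ be the fibered product, over
$E_J^o$, of the line bundles $\cO(E_j)$ with their zero sections removed,
for $j\in J$. The function $\pi$ induces a morphism $\rho_J:U_J\to\Gm$.
Locally, if $x_j$ is an equation of $E_j$ and
$\pi=u\prod_{j\in J}x_j^{N_j}$, then $U_J=E_J^o\times\Gm^J$ and
$$\rho_J(x,\xi)=u(x)\prod_{j\in J}\xi_j^{N_j}.$$

\begin{definition}
We say that $\mathcal S$ is {\em log smooth} if all the morphisms $\rho_J$
are smooth. We say that $S$ has {\em logarithmic good reduction} if it has
a log smooth snc-model.
\end{definition}

This is the usual condition from logarithmic geometry, but we will only
use it in the above form. It is satisfied if all the $N_i$ are prime to
$p$.

Assume that $\mathcal S$ is log smooth. For $\gamma\in k_L^\times$, we
denote by $V_{J,\gamma}$ the fiber of $\rho_J$ over $\gamma$. It is a
non-empty smooth $k_L$-scheme of pure dimension two. Rescaling one of the
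coordinates $\xi_j$, we see that $V_{J,\gamma}$ is isomorphic to $V_{J,1}$
if $\gamma$ is an $N_j$-th power in $k_L$.

For $e>0$, let $\Sigma_S(e)$ be the finite set of couples $(J,\nu)$ with
$\nu\in\Z_{>0}^J$ and $\sum_j\nu_jN_j=e$. The following lemma is the
$p$-adic form of the formula for motivic zeta functions in \cite{NS} and
\cite{BN}. We need it also for wildly ramified extensions.

\begin{lemma}\label{lemm-formula}
Let $L$ be a finite extension of $K$ with $e(L)=e$, let $\varpi$ be a
uniformizer of $L$, and denote by $\gamma$ the residue class of
$\pi/\varpi^e$. Then
$$\vol(S,L)=\sum_{(J,\nu)\in\Sigma_S(e)}|V_{J,\gamma}(k_L)|\;
q_L^{-2-\sum_j\nu_j\mu_j}.$$
\end{lemma}
\begin{proof}
A point of $\mathcal S(\cO_L)$ reduces to a point $x$ of some
$E_J^o(k_L)$. Its orders of contact with the $E_j$ define an element
$(J,\nu)$ of $\Sigma_S(e)$. The residue classes of the units
$\xi_j=x_j/\varpi^{\nu_j}$ define a point of $V_{J,\gamma}(k_L)$ above
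$x$. We compute the volume of the set of points for which these data are
fixed.

After base change to the maximal unramified subextension of $L$, we
complete the $x_j$ to a regular system of parameters $x_1,x_2,x_3$ at $x$.
The formal completion of the model at $x$ is the hypersurface defined by
$F=u\prod_{j\in J}x_j^{N_j}-\pi$, where $u$ is an invertible power series.
The line bundle \eqref{eq-logcan} is generated by
$$\frac{\pi}{\prod_{j\in J}x_j}\cdot
\frac{dx_1\wedge dx_2\wedge dx_3}{dF}.$$
We substitute $x_j=\varpi^{\nu_j}\xi_j$ for $j\in J$, and we put
$\xi_i=x_i$ for $i\notin J$. Then $F=\varpi^eG$, where $G$ reduces to
$\rho_J-\gamma$ modulo $\varpi$. The above generator becomes a unit times
$d\xi_1\wedge d\xi_2\wedge d\xi_3/dG$. Since $\rho_J$ is smooth, our set
is a residue class on the smooth hypersurface $G=0$. Its volume for this
generator is $q_L^{-2}$. The form $\omega$ differs from the generator by a
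unit times $\prod_jx_j^{\mu_j}$.
\end{proof}

\subsection{Estimates for the generating series}\label{subsec-est}
We now assume that $X$ and $Y$ have logarithmic good reduction, and we fix
a log smooth snc-model of each of them. Let $\lambda$ be the minimum of
the numbers $\mu_i/N_i$ over the components of {\em both} special fibers,
and let $N$ be the multiplicity of a component where it is attained. For
every finite extension $L$ of $K$, we put
$$x(L)=q_K^{\lambda[L:K]}\vol(X,L),\qquad
y(L)=q_K^{\lambda[L:K]}\vol(Y,L),\qquad \delta(L)=x(L)-y(L).$$

Let $\Sigma(e)$ be the disjoint union of $\Sigma_X(e)$ and $\Sigma_Y(e)$.
For $\tau=(J,\nu)$ in $\Sigma(e)$, we put
$$d_\tau=\sum_{j\in J}\nu_j\mu_j-e\lambda\ \in\ \tfrac1N\Z_{\geq0}.$$
By Lemma \ref{lemm-formula} and the Lang--Weil estimates \cite{LW}, the
contribution of $\tau$ to $x(L)$ or $y(L)$ is
\begin{equation}\label{eq-lw}
q_L^{-d_\tau}\big(r_\tau(L)+O(q_L^{-1/2})\big),
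\end{equation}
where $r_\tau(L)$ is the number of geometric connected components of
$V_{J,\gamma}$ that are fixed by the Frobenius of $k_L$. The numbers
$r_\tau(L)$ are bounded. Here and below, $L$ is endowed with a
uniformizer, which we keep under unramified extensions. The implied
constants may depend on the models, on $e=e(L)$, and on the index of the
coefficient that we are estimating, but not otherwise on $L$.

Let $d(e)$ be the minimum of the $d_\tau$ for $\tau\in\Sigma(e)$, with
$d(e)=\infty$ if $\Sigma(e)$ is empty. We define
\begin{equation}\label{eq-c}
c(e)=\min_{m\geq1}\frac{m-1+d(em)}{m}.
\end{equation}
By the choice of $N$, we have $d(eN)=0$. It follows that the minimum is
attained for some $m\leq N$, and that
\begin{equation}\label{eq-cbound}
0\leq c(e)\leq1-\frac1N,\qquad c(e)\leq d(e).
\end{equation}
All the numbers $c(e)$ and $d_\tau$ are integer multiples of
$$\eta=\frac{1}{2N\cdot N!}.$$

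Let $M$ be a common multiple of all the multiplicities in the two models.
We fix a positive multiple $f_0$ of $M!$ such that the geometric connected
components of all the schemes $V_{J,1}$ are defined over the extension of
$k_K$ of degree $f_0$. Finally, we consider the series
\begin{align*}
P_L(T)&=\sum_{j\geq1}a_j(L)T^j=\sum_{L'/L}\kappa(L'/L)\,x(L')\,T^{[L':L]},\\
Q_L(T)&=\sum_{j\geq1}b_j(L)T^j=\sum_{L'/L}\kappa(L'/L)\,y(L')\,T^{[L':L]}.
\end{align*}

\begin{lemma}\label{lemm-size}
Fix $e>0$, put $c=c(e)$, and let $L$ run through the finite extensions of
$K$ with $e(L)=e$.
\begin{enumerate}
\item For every $j>0$, we have $a_j(L)+b_j(L)=O(q_L^{-cj})$.
\item There exist a divisor $j$ of $N!f_0$ and a constant $C>0$ such that
$a_j(L)+b_j(L)\geq Cq_L^{-cj}$ whenever $q_L$ is sufficiently large.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq-serre} and \eqref{eq-lw}, the extensions of type $(m,f)$
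contribute $O(q_L^{-f(m-1+d(em))})$. By \eqref{eq-c}, this is
$O(q_L^{-cmf})$.

(2) Let $m\leq N$ be an integer where the minimum in \eqref{eq-c} is
attained, and put $j=mf_0$. Let $\varpi$ and $\gamma$ be as in Lemma
\ref{lemm-formula}. Since $M!$ divides $f_0$, the element $\gamma$ is an
$M$-th power in the residue field $k'$ of $L_{f_0}$.

Consider an Eisenstein polynomial of degree $m$ over $L_{f_0}$ with
constant term $-u\varpi$, and let $L'$ be the field generated by a root
$\varpi'$. The residue class of $\pi/(\varpi')^{em}$ is
$\gamma'=\gamma\,\overline u^{\,-e}$. With probability at least $1/M$, the
class $\overline u$ is an $M$-th power in $k'$. In that case
$V_{J,\gamma'}\cong V_{J,1}$ for all $J$, so that $r_\tau(L')\geq1$ for
all $\tau$ in $\Sigma(em)$. If $q_L$ is large, it then follows from
\eqref{eq-lw} that
$$x(L')+y(L')\geq\tfrac12\,q_L^{-f_0d(em)}.$$
By the precise form of \eqref{eq-serre}, we conclude that
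$$a_j(L)+b_j(L)\geq\frac{1}{2Mf_0}\,q_L^{-f_0(m-1+d(em))}
=\frac{1}{2Mf_0}\,q_L^{-cj}.$$
\end{proof}

\begin{prop}\label{prop-relation}
There exists an integer $n>1$ with the following property. Fix $e>0$. For
every finite extension $L$ of $K$ with $e(L)=e$ and $q_L$ sufficiently
large, we have
\begin{equation}\label{eq-relation}
\sum_{L'/L,\ [L':L]\leq n}\kappa(L'/L)\,u_{[L':L]}(L)\,\delta(L')=0,
\end{equation}
where the $u_j(L)$ are non-negative real numbers such that $u_1(L)=1$ and
$$u_j(L)=O\big(q_L^{c(e)(j-1)}\big).$$
\end{prop}
\begin{proof}
We choose $n$ as in Theorem \ref{thm-hilb}, such that $N!f_0$ divides
$n-1$. By Proposition \ref{prop-mass}, the series $\exp P_L$ and
$\exp Q_L$ have the same coefficient of $T^n$. We have
$$\exp P_L-\exp Q_L=(P_L-Q_L)\cdot W,\qquad
W=\sum_{j\geq0}W_jT^j=\int_0^1\exp\big(tP_L+(1-t)Q_L\big)\,dt.$$
Therefore
$$\sum_{j=1}^n\big(a_j(L)-b_j(L)\big)W_{n-j}=0.$$

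Each $W_j$ is a universal polynomial with non-negative coefficients in the
$a_i$ and $b_i$. It is homogeneous of degree $j$ if we give $a_i$ and
$b_i$ degree $i$. Lemma \ref{lemm-size}(1) shows that
$W_j=O(q_L^{-c(e)j})$. If $j$ is as in Lemma \ref{lemm-size}(2) and
$n-1=jh$, then
$$W_{n-1}\geq\frac{a_j(L)^h+b_j(L)^h}{(h+1)!}\geq C'q_L^{-c(e)(n-1)}$$
for some constant $C'>0$. Thus we can take $u_j(L)=W_{n-j}/W_{n-1}$.
\end{proof}

\subsection{Derived invariance of the volume}
\begin{theorem}\label{thm-volume}
Let $K$ be a finite extension of $\Q_p$, and let $X$ and $Y$ be derived
equivalent K3 surfaces over $K$, with compatible forms $\omega_X$ and
$\omega_Y$. Assume that $X$ and $Y$ have logarithmic good reduction. Then
$$\int_{X(L)}|\omega_X|_L=\int_{Y(L)}|\omega_Y|_L$$
for every finite extension $L$ of $K$. In particular, $X(L)$ is non-empty
if and only if $Y(L)$ is non-empty.
\end{theorem}
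\begin{proof}
We use the notation of Section \ref{subsec-est}. For
$\varepsilon\in\eta\Z_{\geq0}$, consider the following statement.

\medskip

\noindent$(\mathrm H_\varepsilon)$\ {\em For every $e>0$, we have
$\delta(L)=O(q_L^{-\varepsilon})$ as $L$ runs through the finite
extensions of $K$ with $e(L)=e$.}

\medskip

It holds for $\varepsilon=0$, by \eqref{eq-lw}. We assume
$(\mathrm H_\varepsilon)$ and we prove $(\mathrm H_{\varepsilon+\eta})$.
Fix $e$ and put $c=c(e)$. We may assume that $q_L$ is large, since this
excludes only finitely many fields. By \eqref{eq-serre} and
$(\mathrm H_\varepsilon)$, the total contribution to \eqref{eq-relation}
of the extensions of type $(m,f)$ is
\begin{equation}\label{eq-gain}
O\big(q_L^{-f(m-1)+c(mf-1)-f\varepsilon}\big)=
O\big(q_L^{-\varepsilon-(f-1)(\varepsilon-c)-f(m-1)(1-c)}\big).
\end{equation}
Recall from \eqref{eq-cbound} that $1-c\geq1/N\geq\eta$.

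\medskip

{\em Case 1: $c>\varepsilon$.} Then $c\geq\varepsilon+\eta$, and Lemma
\ref{lemm-size}(1) gives
$$|\delta(L)|\leq a_1(L)+b_1(L)=O(q_L^{-\varepsilon-\eta}).$$

{\em Case 2: $c<\varepsilon$.} Then \eqref{eq-gain} is
$O(q_L^{-\varepsilon-\eta})$ for every $(m,f)\neq(1,1)$. The remaining
term of \eqref{eq-relation} is $\delta(L)$, which must therefore satisfy
the same bound.

\medskip

{\em Case 3: $c=\varepsilon$.} Now \eqref{eq-gain} is $O(q_L^{-c-\eta})$
whenever $m\geq2$, so that
\begin{equation}\label{eq-unram}
\sum_{f=1}^n\frac{u_f(L)}{f}\,\delta(L_f)=O(q_L^{-c-\eta}).
\end{equation}
We have $d_\tau\geq c$ for all $\tau\in\Sigma(e)$, and $\eta\leq1/2$. Thus
\eqref{eq-lw} gives
\begin{equation}\label{eq-lead}
\delta(L)=q_L^{-c}\big(r(L)+O(q_L^{-\eta})\big),
\end{equation}
where $r(L)$ is the integer
$$r(L)=\sum_{\tau\in\Sigma_X(e),\ d_\tau=c}r_\tau(L)
-\sum_{\tau\in\Sigma_Y(e),\ d_\tau=c}r_\tau(L).$$
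Substituting \eqref{eq-lead} for the fields $L_f$ in \eqref{eq-unram}, we
find
\begin{equation}\label{eq-sign}
r(L)+\sum_{f=2}^n\frac{u_f(L)\,q_L^{-c(f-1)}}{f}\,r(L_f)=O(q_L^{-\eta}).
\end{equation}

By \eqref{eq-lead}, it suffices to show that $r(L)=0$ for every $L$ with
$e(L)=e$. Denote by $o(L)$ the order of the permutation by which the
Frobenius of $k_L$ acts on the geometric connected components of all the
schemes $V_{J,\gamma}$. Suppose that $r(L)\neq0$ for some $L$, and choose
such an $L$, with its uniformizer, for which $o(L)$ is minimal. If $f$ is
prime to $o(L)$, then Frobenius and its $f$-th power have the same fixed
points, so that $r(L_f)=r(L)$. Otherwise $o(L_f)<o(L)$, so that
$r(L_f)=0$.

We apply \eqref{eq-sign} to the fields $L_j$, with $j$ prime to $o(L)$.
All non-zero terms on the left hand side have the same sign, and the first
one is the non-zero integer $r(L)$. The right hand side tends to zero as
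$j\to\infty$. This is a contradiction.

\medskip

We have proved $(\mathrm H_\varepsilon)$ for all $\varepsilon$. Now fix
$L$. By Lemma \ref{lemm-formula} and the rationality of zeta functions
over finite fields, there are finitely many distinct numbers
$\beta_i\in\C^\times$ and integers $n_i$ such that
$\delta(L_f)=\sum_in_i\beta_i^f$ for all $f\geq1$. This sequence decreases
faster than any exponential, so that the rational function
$$\sum_{f\geq1}\delta(L_f)T^f=\sum_i\frac{n_i\beta_iT}{1-\beta_iT}$$
has no poles. Hence all the $n_i$ are zero, and $\delta(L)=0$.
\end{proof}

The hypothesis on the reduction plays no role in Theorem \ref{thm-hilb}.
It is used in Lemma \ref{lemm-formula}, which gives the uniform estimates
\eqref{eq-lw} and \eqref{eq-cbound}.

\begin{question}\label{qu-wild}
Does Theorem \ref{thm-volume} remain true without the assumption of
logarithmic good reduction?
\end{question}

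\section{Fields of Laurent series}\label{sec-laurent}
\subsection{Specialization to $p$-adic fields}
Let $k$ be a field of characteristic zero, and let $X$ and $Y$ be derived
equivalent K3 surfaces over $k((t))$, with compatible forms $\omega_X$ and
$\omega_Y$. By resolution of singularities, they have projective
snc-models $\cX$ and $\cY$ over $k[[t]]$. We define $N_i$, $\mu_i$ and
$E^o_{\{i\}}$ as in Section \ref{subsec-log}.

For every integer $\mu$, we denote by $X_\mu$ the union of the strata
$E_{\{i\}}^o$ of $\cX$ with $N_i=1$ and $\mu_i=\mu$, and we define $Y_\mu$
in the same way. The union of the $X_\mu$ is the smooth locus of the
special fiber of $\cX$. Since $\cX$ is regular and proper, $X$ has a
rational point if and only if one of the $X_\mu$ has a $k$-point.

\begin{prop}\label{prop-spread}
There exist a finitely generated subring $R_0$ of $k$ and models of the
varieties $X_\mu$ and $Y_\mu$ over $R_0$ such that, for every ring
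morphism from $R_0$ to a finite field $\F_q$,
$$\sum_\mu q^{-\mu}|X_\mu(\F_q)|=\sum_\mu q^{-\mu}|Y_\mu(\F_q)|.$$
\end{prop}
\begin{proof}
By N\'eron desingularization \cite[\S4]{Artin}, applied to the extension
$\Q[t]_{(t)}\subset k[[t]]$, the ring $k[[t]]$ is a filtered colimit of
smooth $\Z[t]$-algebras. We can therefore find such an algebra $R$ over
which all our data are defined, in the following sense.
\begin{enumerate}
\item The models $\cX$ and $\cY$ descend to flat projective local complete
intersections over $R$, which are families of K3 surfaces over $R[1/t]$.
\item On each model, the $E_i$ descend to Cartier divisors such that
$\mathrm{div}(t)=\sum N_iE_i$. Every intersection of $j$ distinct divisors
$E_i$ is empty or smooth of relative dimension $3-j$ over $R/(t)$. The
integers $N_i$ are invertible in $R$.
\item On each model, the given two-form descends to a generator of the
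relative dualizing sheaf twisted by $\sum(1-N_i-\mu_i)E_i$.
\item The kernels of the equivalence and of its inverse descend to perfect
complexes over $R[1/t]$ that are inverse to each other under convolution.
The two forms correspond to each other over $R[1/t]\otimes\Q$.
\end{enumerate}
Let $R_0$ be the image of $R/(t)$ in $k$, and consider a morphism
$R_0\to\F_q$. Let $p$ be the characteristic of $\F_q$. Since $R$ is smooth
over $\Z[t]$, the induced morphism $R\to\F_q$ lifts to a morphism from $R$
to the ring of Witt vectors of $\F_q$ that sends $t$ to $p$. By base
change, we get derived equivalent K3 surfaces over a $p$-adic field, with
compatible forms. By (2) and (3), they have snc-models with the same
numerical data $(N_i,\mu_i)$, and these models are log smooth. The
equality now follows from Theorem \ref{thm-volume} and the case $e=1$ of
Lemma \ref{lemm-formula}.
\end{proof}

\subsection{Rational points and motivic zeta functions}
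We take $k=\C$. We denote by $\LL$ the class of the affine line in the
Grothendieck ring of complex varieties. The smooth locus of $\cX$ is a
weak N\'eron model of $X$, so that the motivic integral of Loeser and
Sebag \cite{LS} is given by
$$\int_X|\omega_X|=\sum_\mu[X_\mu]\,\LL^{-2-\mu}\ \in\
K_0(\mathrm{Var}_\C)[\LL^{-1}].$$
Let $X(e)$ be the base change of $X$ to $\C((t^{1/e}))$. Up to
normalization, the {\em motivic zeta function} of $(X,\omega_X)$ is the
series
$$Z_{X,\omega_X}(T)=\sum_{e\geq1}\Big(\int_{X(e)}|\omega_X|\Big)T^e;$$
see \cite{NS} and \cite{HN}. Taking the Hodge--Deligne polynomial of each
coefficient, we obtain its {\em Hodge--Deligne realization}, a power
series over $\Z[u^{\pm1},v^{\pm1}]$.

\begin{theorem}\label{thm-laurent}
Let $X$ and $Y$ be derived equivalent K3 surfaces over $\C((t))$. Then $X$
has a rational point if and only if $Y$ has a rational point. Moreover, if
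$\omega_X$ and $\omega_Y$ are compatible forms, then $Z_{X,\omega_X}(T)$
and $Z_{Y,\omega_Y}(T)$ have the same Hodge--Deligne realization.
\end{theorem}
\begin{proof}
We use the following theorem of Katz \cite{Katz}: if two varieties over a
finitely generated subring $R_0$ of $\C$ have the same number of points
for every morphism from $R_0$ to a finite field, then their base changes
to $\C$ have the same Hodge--Deligne polynomial. By Proposition
\ref{prop-spread}, it applies to the varieties
$$\coprod_\mu X_\mu\times\mathbb A^{a-\mu}\qquad\text{and}\qquad
\coprod_\mu Y_\mu\times\mathbb A^{a-\mu},$$
where $a$ is a large integer. Thus the coefficients of $T$ in the two zeta
functions have the same realization. Applying this to $X(e)$ and $Y(e)$,
we get the same result for the coefficients of $T^e$.

A complex variety is empty if and only if its Hodge--Deligne polynomial is
zero. Hence all the $X_\mu$ are empty if and only if all the $Y_\mu$ are
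empty, which is the first assertion.
\end{proof}

\subsection{Families over $p$-adic fields}
\begin{theorem}\label{thm-family}
Let $Z$ be a $\Q$-scheme of finite type, and let $X$ and $Y$ be smooth
projective families of K3 surfaces over $Z$. Assume that there is a
perfect complex on $X\times_ZY$ that induces an equivalence on every
fiber. Then there is an integer $p_0$ such that, for every prime $p>p_0$,
every finite extension $K$ of $\Q_p$ and every point $z\in Z(K)$, the set
$X_z(K)$ is non-empty if and only if $Y_z(K)$ is non-empty.
\end{theorem}
\begin{proof}
Call a field $K$ of characteristic zero {\em bad} if there is a point $z$
in $Z(K)$ such that exactly one of the sets $X_z(K)$ and $Y_z(K)$ is
empty. This is a first order property of $K$. Suppose that there is a
sequence of bad $p$-adic fields whose residue characteristics tend to
infinity. Denote their residue fields by $k_i$, and let $k$ be a
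non-principal ultraproduct of the $k_i$. The corresponding ultraproduct of
the $p$-adic fields is bad. By the theorem of Ax, Kochen and Ershov
\cite{AxK}, it is elementarily equivalent to $k((t))$. Thus $k((t))$ is
bad.

We apply Proposition \ref{prop-spread} to the fibers over a point of
$Z(k((t)))$ that witnesses this. Exactly one of the two varieties
$\coprod X_\mu$ and $\coprod Y_\mu$ has a $k$-point. Since $R_0$ is
finitely presented, the inclusion of $R_0$ in $k$ is induced by morphisms
$R_0\to k_i$, for $i$ in a member of the ultrafilter. By {\L}o\'s's
theorem, there is an index $i$ such that exactly one of the two varieties
has a $k_i$-point. This contradicts the equality in Proposition
\ref{prop-spread}.
\end{proof}

\end{document}
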